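# A short proof of the four step scheme for forward–backward SDEs with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shamarova and Sá Pereira solved fully coupled forward–backward SDEs with jumps, on any time interval and without monotonicity, through a classical solution of a nonlocal quasilinear parabolic system. We give a short proof under weaker hypotheses. The only PDE results it quotes are two standard facts about linear scalar equations. One clause of their theorem, uniqueness among all square-integrable solutions, is false as stated. We give a counterexample and prove corrected versions.

## 1. Introduction

Let $B$ be an $n$-dimensional Brownian motion. Let $N$ be an independent Poisson random measure with Lévy measure $\nu$ on $\mathbb R^l\setminus\{0\}$, and let $\tilde N$ be its compensated measure. We use their augmented filtration. For arbitrary $T>0$, consider

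$$
\begin{aligned}
dX_t&=f(t,X_t,Y_t,Z_t,U_t)\,dt+\sigma(t,X_t,Y_t)\,dB_t+\int\varphi(t,X_{t-},Y_{t-},y)\,\tilde N(dt,dy), & X_0&=x,\\
dY_t&=-g(t,X_t,Y_t,Z_t,U_t)\,dt+Z_t\,dB_t+\int U_t(y)\,\tilde N(dt,dy), & Y_T&=h(X_T).
\end{aligned}\tag{1}
$$

The quadruple $(X,Y,Z,U)$ takes values in $\mathbb R^n\times\mathbb R^m\times\mathbb R^{m\times n}\times L^2(\nu;\mathbb R^m)$, and we denote the corresponding variables by $(x,u,z,w)$. The processes $X,Y$ are adapted and càdlàg, $Z$ is progressive, and $U$ is predictable. The class $\mathcal S$ is defined by

$$\sup_t\mathbb E\big(|X_t|^2+|Y_t|^2\big)+\mathbb E\int_0^T\big(|Z_t|^2+\|U_t\|_\nu^2\big)\,dt<\infty ,$$

where $\|\cdot\|_\nu$ is the $L^2(\nu)$ norm and matrices carry the Euclidean norm.

All coefficients are measurable, and we regard $\varphi(t,x,u)$ as an element of $L^2(\nu;\mathbb R^n)$. Put $a=\frac12\sigma\sigma^\top$ and $\bar\varphi=\int\varphi\,d\nu$. For a function $v$ from $\Pi=[0,T]\times\mathbb R^n$ to $\mathbb R^m$, define

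$$J[v](t,x)=v\big(t,x+\varphi(t,x,v(t,x))\big)-v(t,x),\qquad F[v]=Dv\,(f-\bar\varphi)+g+\int J[v]\,d\nu .$$

Here $\sigma,\bar\varphi$ are evaluated at $(t,x,v)$, and $f,g$ at $(t,x,v,Dv\,\sigma,J[v])$. The four step scheme consists in solving

$$\theta_t+a(t,x,\theta):D^2\theta+F[\theta]=0,\qquad \theta(T,\cdot)=h, \tag{2}$$

and substituting

$$Y_t=\theta(t,X_t),\qquad Z_t=D\theta(t,X_t)\,\sigma(t,X_t,Y_t),\qquad U_t=J[\theta](t,X_{t-}) \tag{3}$$

into the forward equation.

### Previous results

Without jumps, the scheme is due to Ma, Protter and Yong [MPY]. Delarue [D1, D2] treated Lipschitz coefficients, and Jackson [J] treated a class of quadratic generators. With jumps, (1) was solved under monotonicity by Wu [W] and for small $T$ by Li and Wei [LW]. Recent global results such as [FG] also assume monotonicity.

The theorem considered here is the main result of Shamarova and Sá Pereira [SS, Theorem 12], which includes the unique solvability of (2) [SS, Theorem 11]. I know of no other proof of it. Their proof quotes the estimates for parabolic systems in [LSU, Chapter VII] and bounds $\theta_t$ by a De Giorgi argument for nonlocal systems. It then solves boundary value problems on balls, passes to the limit, and obtains uniqueness for (2) from fundamental solutions of systems.

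### What is new

1. We prove existence and uniqueness for (2), existence for (1), and the representation (3), without any of those steps. The gradient estimate is proved here rather than quoted. No separate estimate of $\theta_t$ is needed, because Schauder theory only requires $J[\theta]$ to be Hölder continuous. Uniqueness for (2) follows from uniqueness for (1).
2. We drop the Jacobian condition (B7) of [SS] and all assumptions on second derivatives of $\sigma,\varphi,f,g$. We also obtain the full Hölder exponent of the data.
3. We show that uniqueness in all of $\mathcal S$, asserted in [SS], fails. This is the only clause we do not prove as stated. We prove uniqueness among solutions with $Y$ and $\|U\|_\nu$ bounded, and in all of $\mathcal S$ under additional growth conditions.

Several ideas come from earlier work. Using quadratic functions of a vector solution as scalar subsolutions goes back to Ladyzhenskaya and Ural'tseva (see [LSU, HW]), and Caffarelli [C] combined this with the weak Harnack inequality. Lemma 1 is a short variant of that argument. Krylov–Safonov estimates were applied to forward–backward SDEs in [D2, J]. Lemma 3 is a whole-space version of the maximum principle in [SS]. The comparison of $Y_t$ with $\theta(t,X_t)$ comes from [MPY].

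## 2. Hypotheses and results

The word *locally* means uniformly for $(t,x)\in\Pi$ and for $(u,z,w)$ in any given bounded set. Fix $\beta\in(0,1)$.

**(H1)** We have $h\in C_b^{2+\beta}(\mathbb R^n)$, and $\varphi$ vanishes for $y$ outside a fixed set $E$ with $\nu(E)<\infty$. Locally:

- $\sigma,f,g,\bar\varphi$ are bounded, and $a$ is uniformly positive definite;
- $\sigma,\varphi,f,g$ are Lipschitz in $(u,z,w)$ and $\beta/2$-Hölder in $t$;
- $\sigma,\varphi,f$ are Lipschitz in $x$, and $g$ is $\beta$-Hölder in $x$.

**(H2)** There are $c_1,c_2,c_3\ge0$ such that $u\cdot g\le c_1+c_2|u|^2+c_3\|w\|_\nu^2$ whenever $z^\top u=0$.

Set

$$\lambda=1+c_2+4c_3\nu(E),\qquad M_0=e^{\lambda T}\max\big(\|h\|_\infty,\sqrt{c_1}\big),\qquad M_0'=2\sqrt{\nu(E)}\,M_0 .$$

Call a pair $(M,M')\in[M_0,\infty)\times[M_0',\infty]$ *admissible* if there are $K,\gamma\ge0$ with $4\gamma M<1$ such that

$$|f|\le K(1+|z|+\|w\|_\nu),\qquad |g|\le K(1+\|w\|_\nu)+\gamma|z|^2\qquad\text{for }|u|\le M,\ \|w\|_\nu\le M'. \tag{4}$$

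**(H3)** The pair $(M_0,M_0')$ is admissible.

### Comparison with (B1)–(B8) of [SS]

Conditions (B1), (B4) and (B5) give the ellipticity, the regularity of $h$ and the boundedness in (H1). Conditions (B2), (B6) and (B8) give the set $E$ and, by integrating first derivatives along segments, the continuity requirements. Condition (B3) is the inequality in (H2) with an extra term $\zeta$ that vanishes when $z^\top u=0$.

Condition (B5) requires $|f|\le\eta(|u|,\|w\|_\nu)(1+|z|)$, with $\eta$ nondecreasing, and

$$|g|\le\big(\varepsilon(|u|,\|w\|_\nu)+P(|u|,|z|,\|w\|_\nu)\big)(1+|z|)^2,\qquad 4(1+s)(1+\mu(s))\,\varepsilon(s,r)<\hat\mu(s).$$

Here $\hat\mu\le\mu$ are the ellipticity bounds of $\sigma\sigma^\top$. The functions $\varepsilon,P$ are continuous and nondecreasing in $|u|$ and $\|w\|_\nu$, and $P\to0$ as $|z|\to\infty$. For a finite pair $(M,M')$ this gives $\varepsilon(M,M')<\gamma:=1/(4+4M)$, and (4) follows.

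**Thus (B1)–(B8) imply (H1)–(H3), and they make every finite pair admissible.**

The standing conventions of [SS] also declare $\varepsilon,P,\zeta$ strictly positive and $P$ nondecreasing in $|z|$. Taken literally, these contradict (B3) and (B5). We therefore allow the value zero and do not require $P$ to be monotone in $|z|$. One may also impose the smallness of $\varepsilon$ only at the a priori bounds, as (A5) of [SS] does. Hypothesis (H3) covers this reading too, since it uses smallness only at $(M_0,M_0')$.

**Theorem 1.** *Assume (H1)–(H3).*

*(a) Problem (2) has exactly one solution $\theta\in C_b^{1,2}(\Pi)$. It belongs to $C_b^{1+\beta/2,\,2+\beta}(\Pi)$.*

*(b) The forward equation with the substitution (3) has a unique càdlàg solution $X$. The resulting quadruple solves (1), lies in $\mathcal S$, and satisfies $|Y|\le M_0$ and $\|U\|_\nu\le M_0'$.*

*(c) For every admissible pair $(M,M')$, it is the only solution of (1) in $\mathcal S$ with $|Y|\le M$ and $\|U\|_\nu\le M'$. In particular, under (B1)–(B8), it is the only solution in $\mathcal S$ with $Y$ and $\|U\|_\nu$ bounded.*

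**Theorem 2.** *(a) There are smooth coefficients satisfying (B1)–(B8) for which (1) has infinitely many solutions in $\mathcal S$.*

*(b) Assume (H1), (H2) and*

$$u\cdot g\le C(1+|u|)(1+|u|+|z|+\|w\|_\nu). \tag{5}$$

*Suppose that either $\nu$ is finite and every finite pair is admissible, or $(M,\infty)$ is admissible for every $M\ge M_0$. Then (1) has exactly one solution in $\mathcal S$.*

For example, under (B1)–(B8), uniqueness holds in all of $\mathcal S$ if $f$ and $g$ grow at most linearly in $(u,z,w)$. If $\nu$ is finite, only $g$ needs to do so.

## 3. Two estimates

For $0<\alpha\le1$, let $[v]_\alpha$ be the Hölder seminorm on $\Pi$ for the parabolic distance $|x-x'|+|t-t'|^{1/2}$. Let $C^\alpha$ be the space with norm $\|v\|_\alpha=\|v\|_\infty+[v]_\alpha$. For $\alpha<1$, write $C^{2+\alpha}$ for $C_b^{1+\alpha/2,2+\alpha}(\Pi)$, with the equivalent norm

$$\|v\|_{2+\alpha}=\|v\|_\infty+[v]_1+\|Dv\|_\infty+[Dv]_1+\|D^2v\|_\alpha+\|v_t\|_\alpha .$$

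In this section $L=\partial_t-A(t,x):D^2$, where $A$ is continuous and symmetric with $\Lambda^{-1}I\le A\le\Lambda I$. We write $Q_r=(t_0-r^2,t_0]\times\{|x-x_0|<r\}$. We use the following two facts about linear scalar equations.

**Growth lemma** (Krylov–Safonov [KS]). There are $\tau,c_0\in(0,1)$, depending only on $n$ and $\Lambda$, with the following property. Let $W\ge0$ be continuous on $Q_r$, with bounded weak derivatives $W_t,DW,D^2W$. Suppose that $LW\ge-k$ a.e., where $k\ge0$, and that $W\ge\eta$ on at least half of $Q_r$. Then $W\ge c_0\eta-kr^2$ on $Q_{\tau r}$.

For this form with $k=0$, see [JS, Proposition 2.3]. The general case follows by adding $k(t-t_0+r^2)$ to $W$.

**Schauder theorem** [LSU, Chapter IV, Theorem 5.1]. Let $0<\alpha\le\beta$ and $A,G\in C^\alpha$. Then the problem $Lu=G$, $u(0,\cdot)=h$ has a solution with

$$\|u\|_{2+\alpha}\le C\big(\|G\|_\alpha+\|h\|_{C_b^{2+\alpha}}\big),\qquad C=C(n,T,\alpha,\Lambda,\|A\|_\alpha).$$

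By the maximum principle, this is the only solution in $C_b^{1,2}$, and $|u|\le\|h\|_\infty+T\|G\|_\infty$. For vector-valued data we apply this to $e\cdot u$ for each unit vector $e$.

**Lemma 1 (Hölder estimate).** *Let $A=\frac12\Sigma\Sigma^\top$. Let $u\in C_b^{1,2}(\Pi;\mathbb R^m)$ satisfy $u(0,\cdot)=h$, $|u|\le M$ and*

$$Lu=Du\,b+G,\qquad |b|\le K(1+|Du|),\qquad |G|\le K+\gamma|Du\,\Sigma|^2,\qquad 4\gamma M<1 .$$

*Then $[u]_\delta\le H$, where $\delta\in(0,\beta]$ and $H$ depend only on $n,m,\beta,\Lambda,M,K,\gamma$ and $h$.*

*Proof.* For $t<0$, put $u(t,x)=h(x)$ and $\Sigma(t,x)=\Sigma(0,x)$. There $Lu=-A:D^2h$ is bounded, so the hypotheses persist after increasing $K$.

Fix $s\in(0,1]$ with $4\gamma M(1+s)<1$, and fix $(t_0,x_0)\in\Pi$. Let $d=d(r)$ be the diameter of $u(Q_r)$. For $p,q\in u(Q_{\tau r})$, define

$$
\begin{aligned}
\psi_p&=(1+2s)d^2-|u-q|^2-2s\,(u-q)\cdot(p-q),\\
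\psi_q&=(1+2s)d^2-|u-p|^2-2s\,(u-p)\cdot(q-p).
\end{aligned}
$$

On $Q_r$, both functions take values in $[0,20M^2]$, and

$$\psi_p+\psi_q\ge4sd^2-2s|p-q|^2\ge2sd^2 .$$

By symmetry we may assume that $\psi:=\psi_p\ge sd^2$ on at least half of $Q_r$.

Let $\xi=u-q+s(p-q)$. Then $\psi+|\xi|^2$ is constant and $|\xi|\le2M(1+s)$. Hence

$$
\begin{aligned}
L\psi&=|Du\,\Sigma|^2+b\cdot D\psi-2\xi\cdot G\\
&\ge\big(1-4\gamma M(1+s)\big)|Du\,\Sigma|^2-K(1+|Du|)|D\psi|-8MK\\
&\ge-C_1(1+|D\psi|^2).
\end{aligned}
$$

The last step uses ellipticity and Young's inequality. Put $\kappa=C_1\Lambda$ and $W=1-e^{-\kappa\psi}$. Then

$$LW=\kappa e^{-\kappa\psi}\big(L\psi+\kappa\,AD\psi\cdot D\psi\big)\ge-\kappa C_1,\qquad c\,\psi\le W\le\kappa\psi ,$$

for a constant $c>0$. Apply the growth lemma to $W$, and evaluate at a point of $Q_{\tau r}$ where $u=p$. At that point $\psi=(1+2s)(d^2-|p-q|^2)$. We obtain

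$$d^2\le C_2\big(d^2-|p-q|^2+r^2\big)$$

with $C_2>1$ independent of $p,q$ and of the cylinder. Taking the supremum over $p,q$ gives

$$d(\tau r)^2\le(1-C_2^{-1})\,d(r)^2+r^2 .$$

Choose $\delta\in(0,\beta]$ with $\tau^{2\delta}>1-C_2^{-1}$. Since $d\le2M$, induction gives $d(\tau^j)\le C\tau^{j\delta}$ for all $j\ge0$, and the lemma follows. ∎

**Lemma 2 (gradient estimate).** *Let $u\in C_b^{1,2}(\Pi;\mathbb R^m)$ satisfy $u(0,\cdot)=h$ and $[u]_\delta\le H$, where $0<\delta<1$. Suppose that, for some $\ell\ge1$,*

$$|Du|\le\ell,\qquad |A(t,x)-A(t,x')|\le K\ell|x-x'|,\qquad |Lu|\le K\ell^2 .$$

*Then $|Du|\le C\ell^{1-\delta/2}$, where $C$ depends only on $n,m,\Lambda,K,\delta,H$ and $h$.*

*Proof.* Extend $u$ and $A$ to $t<0$ as before. After a translation in $x$, it suffices to estimate $Du(t_0,0)$. Put $A_0(t)=A(t,0)$. For $t<t_0$, let $\Gamma_t$ be the centred Gaussian density with covariance $2\int_t^{t_0}A_0$. It satisfies

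$$\partial_t\Gamma_t=-A_0:D^2\Gamma_t,\qquad \int|y|^j\,|D^k\Gamma_t(y)|\,dy\le C_{j,k}\,(t_0-t)^{(j-k)/2}\quad(j\ge0).$$

Integrating the time derivative of $\Gamma_t*u(t,\cdot)$ from $t_1=t_0-r^2$ to $t_0$ gives

$$u(t_0,\cdot)=\Gamma_{t_1}*u(t_1,\cdot)+\int_{t_1}^{t_0}\Gamma_t*\big[Lu+(A-A_0):D^2u\big](t,\cdot)\,dt .$$

Take the gradient at $x=0$. Since $\int D\Gamma_{t_1}=0$, we may subtract $u(t_1,0)$ in the first term, which then contributes at most $CHr^{\delta-1}$. In the second term, write

$$(A-A_0)_{ij}\,\partial_{ij}u=\partial_i\big((A-A_0)_{ij}\,\partial_ju\big)-\partial_iA_{ij}\,\partial_ju$$

and move the outer derivative onto the kernel. Since $|A(t,y)-A_0(t)|\le K\ell|y|$, the time integrand is at most

$$C\ell^2\int\big(|D\Gamma_t|+|y|\,|D^2\Gamma_t|\big)\,dy\le C\ell^2(t_0-t)^{-1/2}.$$

Thus $|Du(t_0,0)|\le C(r^{\delta-1}+r\ell^2)$. Take $r=\ell^{-1-\delta/2}$. ∎

## 4. Existence for the parabolic system

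In this section we replace $t$ by $T-t$, which does not affect the hypotheses. Write $L_v=\partial_t-a(t,x,v):D^2$. Let $\pi_R$ be the projection of $\mathbb R^m$ onto the closed ball of radius $R$ about the origin. It is $1$-Lipschitz and multiplies each vector by a scalar in $(0,1]$. For $0<R\le\infty$, consider

$$L_uu=\pi_RF[u],\qquad u(0,\cdot)=h. \tag{6}$$

Problem (2) is the case $R=\infty$.

**Lemma 3.** *Every solution $u\in C_b^{1,2}$ of (6) satisfies $|u|\le M_0$, and hence $\|J[u]\|_\nu\le M_0'$.*

*Proof.* Let $S=\sup_\Pi e^{-\lambda t}|u|$. We may assume $S>\|h\|_\infty$, and must show $S^2\le c_1$.

Let $(t_k,x_k)$ maximize $e^{-2\lambda t}|u|^2-k^{-1}\sqrt{1+|x|^2}$ on $\Pi$. We evaluate everything at this point and let $k\to\infty$. Then $e^{-\lambda t_k}|u|\to S$, so for large $k$ we have $t_k>0$ and $|u|$ bounded away from zero. The conditions for a maximum give

$$Du^\top u=o(1),\qquad L_u\big(e^{-2\lambda t}|u|^2\big)\ge-o(1).$$

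Since $L_u|u|^2\le2u\cdot L_uu$, the second relation yields

$$\lambda|u|^2\le\big(u\cdot F[u]\big)^++o(1).$$

We bound the three terms of $u\cdot F[u]$. First, $u\cdot Du\,(f-\bar\varphi)=o(1)$. Second, $\sup_x|u(t_k,x)|\le e^{\lambda t_k}S=|u|+o(1)$, so

$$u\cdot\int J[u]\,d\nu\le o(1),\qquad \|J[u]\|_\nu^2\le4\nu(E)|u|^2+o(1).$$

Third, $z=Du\,\sigma$ differs by $o(1)$ from $z'=z-uu^\top z/|u|^2$, and $z'^\top u=0$. Since $g$ is locally Lipschitz, (H2) gives

$$u\cdot g\le c_1+(\lambda-1)|u|^2+o(1).$$

Altogether $|u|^2\le c_1+o(1)$, so $S^2\le c_1$. ∎

The next lemma is all the regularity we need from the nonlocal term.

**Lemma 4.** *Let $0<\alpha\le\beta$ and $v,Dv\in C^\alpha$. Then*

$$\|a(\cdot,\cdot,v)\|_\alpha\le C,\qquad \|F[v]\|_\alpha\le C\big(1+[Dv]_\alpha\big),$$

*where $C$ depends on $v$ only through bounds for $\|v\|_\alpha$ and $\|Dv\|_\infty$.*

*Proof.* We have $\|J[v]\|_\nu\le2\sqrt{\nu(E)}\,\|v\|_\infty$. For points $p,q\in\Pi$ at parabolic distance $d\le1$,

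$$\|J[v](p)-J[v](q)\|_\nu\le2\sqrt{\nu(E)}\,[v]_\alpha d^\alpha+\|Dv\|_\infty\,\|\varphi(p,v(p))-\varphi(q,v(q))\|_\nu\le Cd^\alpha . \tag{7}$$

The arguments $(v,Dv\,\sigma,J[v])$ stay in a bounded set, so both estimates follow from (H1). ∎

### Step 1: solving (6) for finite $R$

For $v\in C^{2+\alpha}$ with $\alpha\le\beta$, Lemma 4 and the Schauder theorem give a unique solution $u=\Phi(v)\in C^{2+\alpha}$ of the linear problem

$$L_vu=\pi_RF[v],\qquad u(0,\cdot)=h.$$

We choose constants, in the order below, so that $\Phi$ maps

$$\mathcal K=\big\{v\in C^{2+\alpha}:\ |v|\le M_R,\ \ [v]_\alpha\le H,\ \ |Dv|\le\ell,\ \ \|v\|_{2+\alpha}\le H'\big\}$$

into itself. In this step the constants may depend on $R$.

1. Take $M_R=\|h\|_\infty+RT$. The maximum principle gives $|u|\le M_R$.
2. The bound $|v|\le M_R$ fixes the ellipticity constant of $L_v$. Lemma 1, with $b=0$, $\gamma=0$ and $K=R$, provides $\alpha\le\beta$ and $H$ such that $[u]_\alpha\le H$.
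3. Suppose also that $|Dv|\le\ell$, where $\ell\ge1$. Lemma 2 applies with $\ell_1=\max(\ell,\|Du\|_\infty)$ and gives $\|Du\|_\infty\le C\ell_1^{1-\alpha/2}$, with $C$ independent of $\ell$. Fix $\ell$ so that $C\ell^{-\alpha/2}<1$. Then $\|Du\|_\infty<\ell_1$, which forces $\|Du\|_\infty<\ell$.
4. For $v\in\mathcal K$ we have $[Dv]_\alpha\le(2\|Dv\|_\infty)^{1-\alpha}[Dv]_1^\alpha\le(2\ell)^{1-\alpha}(H')^\alpha$. Lemma 4 and the Schauder theorem give $\|u\|_{2+\alpha}\le C(1+(H')^\alpha)$, with $C$ independent of $H'$. Fix $H'$ so large that this is at most $H'$.

Give $C^{1,2}(\Pi)$ the topology of uniform convergence of $v,v_t,Dv,D^2v$ on compact sets. The set $\mathcal K$ is nonempty and convex, and it is compact by the Arzelà–Ascoli theorem.

To check continuity of $\Phi$, let $v_k\to v$ in $\mathcal K$. At each point $(t,x)$,

$$\|J[v_k]-J[v]\|_\nu\le\ell\,\|\varphi(t,x,v_k)-\varphi(t,x,v)\|_\nu+\big\|(v_k-v)\big(t,x+\varphi(t,x,v)\big)\big\|_{L^2(E,\nu)}+\sqrt{\nu(E)}\,|v_k-v| .$$

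This tends to zero by (H1) and dominated convergence. Hence $F[v_k]\to F[v]$ pointwise, and every limit point of $\Phi(v_k)$ solves the linear problem that defines $\Phi(v)$. So $\Phi(v_k)\to\Phi(v)$.

By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. A fixed point $u$ of $\Phi$ solves (6).

### Step 2: removing the truncation

By Lemma 3, $|u|\le M_0$ and $\|J[u]\|_\nu\le M_0'$. Write $\pi_RF[u]=\chi F[u]$ with $0<\chi\le1$. Then

$$L_uu=Du\,b+G,\qquad b=\chi\,(f-\bar\varphi),\qquad G=\chi\Big(g+\int J[u]\,d\nu\Big).$$

By (H3), Lemma 1 applies with constants independent of $R$. So does Lemma 2, with $\ell=\max(1,\|Du\|_\infty)$. Its conclusion $\|Du\|_\infty\le C\ell^{1-\delta/2}$ bounds $Du$ independently of $R$.

Consequently $|F[u]|\le C_*$ with $C_*$ independent of $R$. For $R>C_*$ the truncation is inactive, and $\theta(t,x)=u(T-t,x)$ solves (2).

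Finally, $u\in C^{2+\alpha}$ implies $u,Du\in C^\beta$. Lemma 4 and the Schauder theorem, now with exponent $\beta$, give $u\in C^{2+\beta}$. This proves existence and regularity in Theorem 1(a).

## 5. Completion of the proof of Theorem 1

We return to the original direction of time. Let $\theta$ be any $C_b^{1,2}$ solution of (2). By Lemma 3, $|\theta|\le M_0$. With $\theta$ and its derivatives evaluated at $(t,x)$, define

$$\mathsf z(t,x,u)=D\theta\,\sigma(t,x,u),\qquad \mathsf w(t,x,u)=\theta\big(t,x+\varphi(t,x,u)\big)-\theta,$$

$$\Psi(t,x,u,z,w)=\theta_t+a(t,x,u):D^2\theta+D\theta\,\big(f(t,x,u,z,w)-\bar\varphi(t,x,u)\big)+\int\mathsf w(t,x,u)\,d\nu+g(t,x,u,z,w).$$

These three functions are locally bounded and locally Lipschitz in $(u,z,w)$. Equation (2) says that

$$\Psi\big(t,x,\theta,\mathsf z(t,x,\theta),\mathsf w(t,x,\theta)\big)=0. \tag{8}$$

Suppose $(X,Y,Z,U)$ satisfies the forward equation of (1). Since $\nu(E)<\infty$, the process $X$ has finitely many jumps. Applying Itô's formula between them and adding the jumps gives

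$$d\theta(t,X_t)=(\Psi-g)(t,X_t,Y_t,Z_t,U_t)\,dt+\mathsf z(t,X_t,Y_t)\,dB_t+\int\mathsf w(t,X_{t-},Y_{t-})\,\tilde N(dt,dy). \tag{9}$$

**Proof of (b).** After the substitution (3), the forward coefficients are Lipschitz in $x$ and of linear growth, uniformly in $t$. The jump coefficient is measured in $L^2(\nu)$, and for $J[\theta]$ we use the computation (7) at equal times with $\alpha=1$. Such an SDE has a unique càdlàg solution, and $\sup_t\mathbb E|X_t|^2<\infty$ [A, §6.2].

By (8), the term $\Psi$ in (9) vanishes, so (9) is the backward equation. Also $|Y|\le M_0$, $\|U\|_\nu\le M_0'$, and $Z$ is bounded. Hence the solution lies in $\mathcal S$.

**Proof of (c).** Let $(X,Y,Z,U)\in\mathcal S$ solve (1), with $|Y|\le M$ and $\|U\|_\nu\le M'$. Put

$$\hat Y_t=Y_t-\theta(t,X_t),\qquad \hat Z_t=Z_t-\mathsf z(t,X_t,Y_t),\qquad \hat U_t=U_t-\mathsf w(t,X_{t-},Y_{t-}),$$

and $\rho=(|\hat Z|^2+\|\hat U\|_\nu^2)^{1/2}$. Then $|\hat Y|\le2M$, $\hat Y_T=0$ and $\mathbb E\int_0^T\rho^2\,dt<\infty$. By (9),

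$$d\hat Y_t=-\Psi_t\,dt+\hat Z_t\,dB_t+\int\hat U_t\,\tilde N(dt,dy),\qquad \Psi_t=\Psi(t,X_t,Y_t,Z_t,U_t).$$

We claim that, $dt\otimes d\mathbb P$-a.e.,

$$|\Psi_t|\le C(|\hat Y_t|+\rho_t)+\gamma\rho_t^2. \tag{10}$$

If $\rho_t\le1$, then $(Y_t,Z_t,U_t)$ lies in a fixed bounded set, within distance $C(|\hat Y_t|+\rho_t)$ of the zero of $\Psi$ given by (8). The local Lipschitz bound gives (10). If $\rho_t>1$, then $|Z_t|$ and $\|U_t\|_\nu$ are at most $\rho_t+C$. So (4) gives $|\Psi_t|\le C(1+\rho_t)+\gamma(\rho_t+C)^2$, which again implies (10).

Since $\hat Y$ is bounded and its martingale part is square integrable, Itô's formula and (10) give

$$\mathbb E|\hat Y_t|^2+\mathbb E\int_t^T\rho_s^2\,ds=2\,\mathbb E\int_t^T\hat Y_s\cdot\Psi_s\,ds\le\mathbb E\int_t^T\big(C|\hat Y_s|^2+C|\hat Y_s|\rho_s+4\gamma M\rho_s^2\big)\,ds .$$

As $4\gamma M<1$, the inequalities of Young and Gronwall give $\hat Y=0$ and $\rho=0$ a.e. Thus (3) holds, so $X$ is the unique solution of the SDE in (b).

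**Uniqueness in (a).** Let $\theta'$ be another $C_b^{1,2}$ solution, and fix $(t,x)\in\Pi$. Apply the construction in (b) to $\theta'$ on $[t,T]$, starting from $X_t=x$. It gives a solution of (1) with $Y_t=\theta'(t,x)$, $|Y|\le M_0$ and $\|U\|_\nu\le M_0'$. By (H3), the proof of (c) applies and gives $Y_t=\theta(t,x)$. ∎

## 6. Proof of Theorem 2

**(a)** Take $n=m=l=1$ and let $\nu$ be the unit mass at $1$. Then $L^2(\nu)=\mathbb R$, and $N$ is a Poisson process of rate one. Let

$$\sigma=\varphi=1,\qquad f=0,\qquad h=0,\qquad g(u,w)=\frac{w^2}{\sqrt{1+u^2}} .$$

Condition (B3) holds with $\zeta=0$, because $ug\le w^2$. Condition (B5) holds with $\varepsilon=0$ and $P=(1+w^2)/(1+|z|)^2$. Condition (B7) asks that the Jacobian of $x\mapsto x+\varphi(t,x,u(t,x),y)$ be nonzero, with a reciprocal whose absolute value has bounded $\nu$-integral. Here the Jacobian equals $1$. The remaining conditions hold because $\sigma,\varphi,f,h$ are constant and $g$ is smooth and independent of $(t,x)$.

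We have $\theta=0$ and $X_t=x+B_t+\tilde N_t$. The solution from Theorem 1 has $Y=Z=U=0$.

Now fix any $y_0>0$. Define $Y$ on $[0,T)$, from one jump to the next, by

$$Y_0=y_0,\qquad dY_t=-\frac{Y_t}{T-t}\,dt+U_t\,dN_t,$$

where $U_t$ is the positive root of

$$U_t+\frac{U_t^2}{\sqrt{1+Y_{t-}^2}}=\frac{Y_{t-}}{T-t}.$$

The process $U$ is predictable. Between jumps, $Y_t/(T-t)$ is a positive constant. Almost surely there are finitely many jumps and none at $T$. Hence each path of $U$ is bounded, and $Y_t\to0$ as $t\uparrow T$. Put $Y_T=U_T=0$. By the choice of $U$,

$$dY_t=-g(Y_t,U_t)\,dt+U_t\,d\tilde N_t,$$

so $(X,Y,0,U)$ solves (1).

It remains to check square integrability. By Itô's formula, the drift of $(1+Y)^2$ is

$$U^2-\frac{2(1+Y)}{\sqrt{1+Y^2}}\,U^2\le-U^2,$$

since $Y\ge0$. Thus $(1+Y_t)^2+\int_0^tU_s^2\,ds$ is a nonnegative local supermartingale. By Fatou's lemma,

$$\mathbb E(1+Y_t)^2+\mathbb E\int_0^tU_s^2\,ds\le(1+y_0)^2\qquad(0\le t\le T).$$

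So every $y_0>0$ gives a different solution in $\mathcal S$.

The uniqueness argument in [SS] invokes the BSDE uniqueness result of Tang and Li [TL]. That result needs a globally Lipschitz generator, which (B1)–(B8) do not provide.

**(b)** Existence follows from Theorem 1. Let $(X,Y,Z,U)\in\mathcal S$ be any solution. The martingale part $\mathcal M$ of $Y$ is square integrable. Put $V=\sqrt{1+|Y|^2}$. Itô's formula, convexity and (5) give

$$V_t\le V_T+C\int_t^T\big(V_s+|Z_s|+\|U_s\|_\nu\big)\,ds-\int_t^T\frac{Y_{s-}}{V_{s-}}\cdot d\mathcal M_s .$$

By Doob's inequality, $\sup_tV_t\in L^2$. By the Burkholder–Davis–Gundy inequality, the local martingale part of $V^2$ is therefore a true martingale.

By (5) and Young's inequality, the drift of $V^2$ satisfies

$$|Z|^2+\|U\|_\nu^2-2Y\cdot g\ge-cV^2$$

for some constant $c>0$. Hence

$$V_t^2\le e^{cT}\,\mathbb E[V_T^2\mid\mathcal F_t]\le e^{cT}(1+\|h\|_\infty^2),$$

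so $|Y|\le M$ for some $M\ge M_0$. If $(M,\infty)$ is admissible, Theorem 1(c) applies.

Suppose instead that $\nu$ is finite and every finite pair is admissible. At each atom $(t,y)$ of $N$, we have $|U_t(y)|=|Y_t-Y_{t-}|\le2M$. Since $U$ is predictable,

$$\mathbb E\int_0^T\!\!\int 1_{\{|U_t(y)|>2M\}}\,\nu(dy)\,dt=\mathbb E\int_0^T\!\!\int 1_{\{|U_t(y)|>2M\}}\,N(dt,dy)=0 .$$

So $\|U\|_\nu$ is bounded, and Theorem 1(c) applies again. ∎
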